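\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\begin{document}
\title[Contractive Representations of Non-commutative $H^\infty$]{On contractive representations of non-commutative $H^\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Every normal contractive representation of a non-commutative $H^\infty$-algebra $H^\infty(M,\tau)$ is shown to extend to a Schwarz map on $M$, and hence to be row and column contractive. We then prove a Sz.-Nagy type theorem: under an irreducibility condition on the algebra, all such representations are completely contractive and dilate to normal $*$-representations of $M$. The condition holds whenever the diagonal is irreducible, whenever $M$ is of type I, and for some algebras with trivial diagonal in type II$_1$ factors.
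\end{abstract}

\maketitle

\section{Introduction}

A completely non-unitary contraction on a Hilbert space $\mathcal H$ has a functional calculus, which is a unital, contractive and $w^*$-continuous homomorphism from $H^\infty(\mathbb D)$ to $B(\mathcal H)$. By Sz.-Nagy's dilation theorem, see \cite{SzNF}, this homomorphism is the compression of a normal $*$-representation of $L^\infty(\mathbb T)$. In particular, it is completely contractive. There is a short reason for this, which applies to any weak$^*$ Dirichlet algebra: the homomorphism extends to a positive map, and positive maps on commutative $C^*$-algebras are completely positive.

We study the same problem for Arveson's finite subdiagonal algebras \cite{Arveson}, where that reason is no longer available. Let $M$ be a von Neumann algebra with a faithful normal tracial state $\tau$. A $\sigma$-weakly closed unital subalgebra $A\subseteq M$ is called a non-commutative $H^\infty$-algebra, and written $A=H^\infty(M,\tau)$, if
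\begin{itemize}
\item $A+A^*$ is $\sigma$-weakly dense in $M$;
\item the $\tau$-preserving conditional expectation $E$ onto the diagonal $D:=A\cap A^*$ satisfies $E(ab)=E(a)E(b)$ for $a,b\in A$.
\end{itemize}
By a \emph{normal contractive representation} we mean a unital, contractive and $\sigma$-weakly continuous homomorphism $\pi:A\to B(\mathcal H)$. Is such a $\pi$ completely contractive?

This is a basic case of the problem, studied by Paulsen and Raghupathi \cite{PR}, whether contractive representations of logmodular algebras are completely contractive. For logmodular function algebras Foia\c s and Suciu \cite{FS} obtained a dilation by assuming contractivity on rows and columns of length two. For general logmodular algebras it is shown in \cite{PR} that $2$-contractive representations extend to positive maps. The published non-commutative dilation theorems known to us that start from contractivity alone depend on coordinates, that is, on matrix units or on partial isometries indexed by an ordered structure. These include Mlak's theorem for ordered groups \cite{Mlak}, McAsey and Muhly's for analytic crossed products and triangular matrices \cite{MM}, and Paulsen, Power and Ward's for normal representations of nest algebras \cite{PPW}; see also \cite{Juschenko}. An abstract $H^\infty(M,\tau)$ comes with no coordinates.

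We prove two theorems. The first (Theorem \ref{T2.1}) holds for every $A=H^\infty(M,\tau)$. It says that a normal contractive representation extends to a normal Schwarz map on $M$, so that the Foia\c s--Suciu condition is automatic for rows and columns of any length. The second and main one (Theorem \ref{T3.1}) says that this extension is \emph{completely positive} if $A$ is almost irreducible, a condition defined in \S3. The condition holds if $D'\cap M$ is the center of $M$, or if $M$ is a factor and $D'\cap M$ is finite dimensional, or if $M$ is of type I. Nothing more has to be known about $A$ in these cases. It can also hold when $D=\mathbb C1$ and $M$ is a type II$_1$ factor. Ueda \cite{Ueda} showed that the $\sigma$-weak topology of $A$ is intrinsic; combined with his theorem, ours shows that the matrix norms of an almost irreducible $A$ are intrinsic to the Banach algebra $A$ as well. We do not solve the problem of \cite{PR} in full. We have not been able to remove almost irreducibility from the second theorem, and we do not treat non-normal representations.

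The idea is to divide an analytic element by its inner part, subtract the constant term, and repeat. In one complex variable this is the unwinding series, see Coifman and Steinerberger \cite{CS}. We apply a regularized version to rows, and Jensen's formula for the Fuglede--Kadison determinant shows that each step removes a definite amount of the $L^2$-norm. One step turns a row into several rows, which we merge again with random signs. Almost irreducibility keeps the merged row from concentrating on a small projection.

In closing we fix notation and list the results that we use. Let $A_0:=A\cap\mathrm{Ker}E$, and let $H^2$ and $H_0^2$ be the closures of $A$ and $A_0$ in $L^2(M,\tau)$. The orthogonal projection onto $H_0^2$ is denoted by $P$; it annihilates $A^*$. Linear maps are applied to matrices entrywise. For a rectangular matrix $y$ we put $\Vert y\Vert_p:=(\mathrm{Tr}\otimes\tau)(|y|^p)^{1/p}$ with the \emph{non-normalized} trace $\mathrm{Tr}$. Since $M_n(A)$ is a non-commutative $H^\infty$-algebra in $M_n(M)$ with diagonal $M_n(D)$, each of the following facts applies to matrices too.
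\begin{itemize}
\item[(F1)] Every positive invertible element of $M$ equals $g^*g$ for some $g$ with $g,g^{-1}\in A$ (\cite[\S4.2]{Arveson} together with \cite{Exel}).
\item[(F2)] If $g,g^{-1}\in A$, then $\tau(\log|g|)=\tau(\log|E(g)|)$ (\cite{Labuschagne}).
\item[(F3)] For $1<p<\infty$ one has $\Vert Py\Vert_p\le c_p\Vert y\Vert_p$, where $c_p$ depends only on $p$ (\cite{Randrianantoanina}, \cite{MW}; see \cite[\S8]{PX}).
\item[(F4)] Every norm-preserving extension to $M$ of a normal functional on $A$ is normal (\cite[\S4]{Ueda}).
\item[(F5)] Every normal functional on $M$ has the same norm as its restriction to $A+A^*$ (\cite[\S4]{Ueda}). Hence, by the bipolar theorem, the unit ball of $A+A^*$ is dense in that of $M$, both $\sigma$-weakly and in $\Vert\cdot\Vert_p$ for $p<\infty$.
\end{itemize}

\section{Foia\c s--Suciu Type Result for $H^\infty(M,\tau)$}

Let $A=H^\infty(M,\tau)$ be arbitrary, and let $\pi:A\to B(\mathcal H)$ be a normal contractive representation.

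\begin{theorem}\label{T2.1} There is a unique normal positive map $\Phi:M\to B(\mathcal H)$ extending $\pi$. Moreover,
\begin{itemize}
\item[(2.1.1)] $\Phi(x)^*\Phi(x)\le\Phi(x^*x)$ for all $x\in M$;
\item[(2.1.2)] $\Vert\pi(a)\Vert\le\Vert a\Vert$ for every finite row or column $a$ with entries in $A$.
\end{itemize}
\end{theorem}

We first construct $\Phi$. For $\xi\in\mathcal H$ the functional $a\mapsto(\pi(a)\xi|\xi)$ is normal and attains its norm at $1$. By (F4) it extends to a normal positive functional $\omega_\xi$ on $M$. For $x=a+b^*$ with $a,b\in A$ one has $\omega_\xi(x)=((\pi(a)+\pi(b)^*)\xi|\xi)$. By density, $\xi\mapsto\omega_\xi(x)$ is a quadratic form for every $x\in M$, and it is bounded by $\Vert x\Vert\,\Vert\xi\Vert^2$. Thus $(\Phi(x)\xi|\xi):=\omega_\xi(x)$ defines a normal positive extension of $\pi$. It is unique because $A+A^*$ is $\sigma$-weakly dense.

The proof of the inequalities needs two lemmas. Let $\mathcal H_b$ be the set of $\xi\in\mathcal H$ such that $\omega_\xi\le C\tau$ for some constant $C$. It is a linear subspace, since $\omega_{\xi+\eta}\le2\omega_\xi+2\omega_\eta$. The resolvents in the next proof are of the kind used in Ueda's construction of peak projections \cite[\S2]{Ueda}.

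\begin{lemma}\label{L2.2} $\mathcal H_b$ is dense in $\mathcal H$.
\end{lemma}
\begin{proof} Fix a unit vector $\eta$ and $\varepsilon>0$. By truncating the density of $\omega_\eta$ we find $C>0$ such that $\omega_\eta(x)\le\varepsilon+C\tau(x)$ whenever $0\le x\le1$. For $\Vert\xi\Vert\le1$ and positive $h\in A+A^*$ set
\[
\Psi(\xi,h):=\Vert\xi-\eta\Vert^2+\omega_\xi(h)-C\tau(h).
\]
Given $h$, write $h=\mathrm{Re}\,c$ with $c\in A$. After subtracting $\sqrt{-1}\,\mathrm{Im}\,E(c)$ from $c$ we have $E(c)=E(h)$. Since $\mathrm{Re}(1+c)\ge1$, one has $\Vert1-t(1+c)\Vert<1$ for small $t>0$. Hence $b:=(1+c)^{-1}$ belongs to $A$, and it is a contraction with $\mathrm{Re}\,b\ge0$. The multiplicativity of $E$ gives $E(b)=(1+E(h))^{-1}$, so that $\tau(1-\mathrm{Re}\,b)\le\tau(h)$.

Put $\xi:=\pi(b)\eta$. Then $\eta=\xi+\pi(c)\xi$, whence $\mathrm{Re}(\eta|\xi)=\Vert\xi\Vert^2+\omega_\xi(h)$. Therefore
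\[
\Vert\xi-\eta\Vert^2+\omega_\xi(h)=1-\mathrm{Re}(\xi|\eta)=\omega_\eta(1-\mathrm{Re}\,b)\le\varepsilon+C\tau(h).
\]
Thus $\min_\xi\Psi(\xi,h)\le\varepsilon$ for each $h$.

Now $\Psi$ is affine in $h$, and is convex and weakly lower semicontinuous in $\xi$ on a weakly compact ball. By the minimax theorem \cite{Fan} there is one $\xi$ with $\Psi(\xi,h)\le\varepsilon$ for all $h$. Taking $h=0$ we get $\Vert\xi-\eta\Vert^2\le\varepsilon$. Replacing $h$ by $th$ and letting $t\to\infty$ we get $\omega_\xi(h)\le C\tau(h)$. By (F5) the positive elements of $A+A^*$ are $\sigma$-weakly dense in $M_+$, and hence $\xi\in\mathcal H_b$.
\end{proof}

Fix $n\ge1$ and a column $\xi=(\xi_j)\in\mathcal H_b^n$ with $\Vert\xi\Vert\le1$. For $R\in M_{m,n}(A)$, with $m$ arbitrary, define
\[
f(R):=(\Phi(R^*R)\xi|\xi)-\Vert\pi(R)\xi\Vert^2 .
\]
This is a real-valued quadratic form, and $f(R)=\sum_lf(R_l)$, where the $R_l$ are the rows of $R$. Both of our theorems will follow from the positivity of $f$.

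By polarization each functional $(\Phi(\cdot)\xi_j|\xi_i)$ has a bounded density. Kadison's inequality $\Phi(h)^2\le\Phi(h^2)$ for self-adjoint $h$ \cite{Kadison}, applied to $\mathrm{Re}\,a$ and $\mathrm{Im}\,a$, bounds $\Vert\pi(a)\xi_j\Vert$ by a constant multiple of $\Vert a\Vert_2$. Hence $f$ is bounded with respect to $\Vert\cdot\Vert_2$, uniformly in $m$, and we extend it by continuity to matrices over $H^2$. We have
\begin{align}
f(R+d)&=f(R)\qquad\text{for $d\in M_{m,n}(D)$},\label{E2.1}\\
f(uR)&\ge f(R)\qquad\text{for unitary $u\in A$}.\label{E2.2}
\end{align}
The first holds because $\Phi(d^*R)=\pi(d)^*\pi(R)$ for $R$ over $A$, and the second because $\Vert\pi(u)\Vert\le1$. Finally, we fix $0<\varepsilon\le1$ and set
\[
T(R):=f(R)+\varepsilon\Vert R\Vert_2^2.
\]
There is a constant $C_0$, independent of $m$, with $|T(R)|\le C_0\Vert R\Vert_2^2$.

\begin{lemma}\label{L2.3} Assume that $\pi$ is contractive on rows of length $n$. For any $\sigma,L>0$ there is $\gamma>0$ with the following property. If $r\in M_{1,n}(A_0)$ satisfies $\Vert zr\Vert_2\ge\sigma$ and $\Vert zr\Vert_4\le L$ for some central projection $z\in M$, then there is a contraction $a\in M_{1,n}(A)$ such that
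\[
T(P(a^*r))\le T(r)-\gamma.
\]
\end{lemma}
\begin{proof} Let $\delta>0$. By (F1) we can write $r^*r+\delta^21=g^*g$ with $g,g^{-1}\in M_n(A)$. Then $a:=rg^{-1}$ is a contraction, and $a^*r=g-\delta^2(g^{-1})^*$. Hence
\[
P(a^*r)=g-E(g).
\]
Since $r=ag$, the assumption gives $\Vert\pi(r)\xi\Vert\le\Vert\pi(g)\xi\Vert$. Using \eqref{E2.1} we obtain
\begin{equation}\label{E2.3}
f(P(a^*r))=f(g)\le f(r)+\delta^2,\qquad
\Vert P(a^*r)\Vert_2^2=\Vert r\Vert_2^2+n\delta^2-\Vert E(g)\Vert_2^2 .
\end{equation}
Let $\tau_n$ be the normalized trace on $M_n(M)$. By the concavity of the logarithm and (F2),
\begin{align*}
\Vert E(g)\Vert_2^2&\ge n\exp\tau_n(\log|E(g)|^2)=n\exp\tau_n(\log(r^*r+\delta^21))\\
&=n\delta^2\exp\Big(\frac1n\,\tau\big(\log(1+\delta^{-2}rr^*)\big)\Big).
\end{align*}
Let $e$ be the spectral projection of $rr^*$ for $[\sigma^2/2,\infty)$. Then $\sigma^2\le\tau(zrr^*)\le\sigma^2/2+L^2\tau(e)^{1/2}$, so that $\tau(e)\ge\theta:=\sigma^4/(4L^4)$. Consequently
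\[
\Vert E(g)\Vert_2^2\ge n\delta^2\Big(1+\frac{\sigma^2}{2\delta^2}\Big)^{\theta/n}.
\]
Choose $\delta$, depending only on $\sigma,L,n$ and $\varepsilon$, so small that the last factor is at least $3/\varepsilon$. Then \eqref{E2.3} yields $T(P(a^*r))\le T(r)+(1+n-3n)\delta^2$, and $\gamma:=\delta^2$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2.1}] Take $n=1$, so that the assumption of Lemma \ref{L2.3} holds. Put
\[
\lambda:=\inf\{T(Py): y\in A+A^*,\ \Vert y\Vert\le1\}\ge-C_0,
\]
and suppose that $\lambda<0$. Let $\gamma$ be given by Lemma \ref{L2.3} for $\sigma:=(|\lambda|/(2C_0))^{1/2}$ and $L:=c_4$. Choose $y$ as above such that $r:=Py$ satisfies $T(r)<\lambda+\min\{\gamma,|\lambda|/2\}$. Then $r\in A_0$ and $\Vert r\Vert_2\ge\sigma$, while $\Vert r\Vert_4\le L$ by (F3). Let $a$ and $g$ be as in the proof of the lemma, with $z=1$. Since $y-r\in A^*$ and $a^*r=g-\delta^2(g^{-1})^*$, the contraction $a^*y$ lies in $A+A^*$ and $P(a^*y)=P(a^*r)$. Thus $T(P(a^*y))<\lambda$, a contradiction.

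Hence $T\ge0$ on $A_0$. Letting $\varepsilon\to0$ and using \eqref{E2.1} we see that $f\ge0$ on $A$. By Lemma \ref{L2.2} this means $\pi(a)^*\pi(a)\le\Phi(a^*a)$ for $a\in A$. The map $a^*\mapsto\pi(a)^*$ is a normal contractive representation of the non-commutative $H^\infty$-algebra $A^*$ with the same extension $\Phi$, so that also $\pi(a)\pi(a)^*\le\Phi(aa^*)$. Summing these inequalities over the entries of a column or a row gives (2.1.2).

For $x=a+b^*$ with $a,b\in A$ we have
\[
\Phi(x^*x)=\Phi(a^*a)+\Phi(bb^*)+\pi(ba)+\pi(ba)^*\ge\Phi(x)^*\Phi(x).
\]
Now (2.1.1) follows from (F5), the normality of $\Phi$ and the weak lower semicontinuity of the norm of $\mathcal H$.
\end{proof}

\section{Sz.-Nagy Type Result for $H^\infty(M,\tau)$}

For a finite set $\mathcal F\subset H_0^2$ and $\rho>0$, let $\mathcal U(\mathcal F,\rho)$ be the set of unitaries $u$ of $M$ that belong to $A$ and satisfy
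\[
\Vert u^*x-P(u^*x)\Vert_2<\rho\qquad(x\in\mathcal F).
\]
These are the inner elements that nearly divide every member of $\mathcal F$. All unitaries of $D$ are among them. In analogy with Connes' bicentralizer we define
\[
N(A):=\Big\{s\in M:\ \inf_{\mathcal F,\rho}\ \sup_{u\in\mathcal U(\mathcal F,\rho)}\Vert us-su\Vert_2=0\Big\}.
\]
Let $Z$ be the center of $M$ and $E_Z$ the center-valued trace. Clearly
\[
Z\subseteq N(A)\subseteq D'\cap M.
\]
We call $A$ \emph{almost irreducible} if there are central projections $z_k\nearrow1$ and constants $\kappa_k$ such that $z_ks\le\kappa_kE_Z(s)$ for all positive $s\in N(A)$.

\begin{theorem}\label{T3.1} Let $A=H^\infty(M,\tau)$ be almost irreducible, and let $\pi:A\to B(\mathcal H)$ be a normal contractive representation. Then
\begin{itemize}
\item[(3.1.1)] the extension $\Phi$ is completely positive, and so $\pi$ is completely contractive;
\item[(3.1.2)] there are a normal unital $*$-representation $\Pi:M\to B(\mathcal K)$ and an isometry $V:\mathcal H\to\mathcal K$ such that $\pi(a)=V^*\Pi(a)V$ for all $a\in A$.
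\end{itemize}
\end{theorem}

The hypothesis will be used through an averaging lemma. Its proof is the minimal norm argument familiar from Haagerup's work on bicentralizers \cite[\S1]{Haagerup}.

\begin{lemma}\label{L3.2} For every $s\in M_+$ there is a positive $s_0\in N(A)$ with $E_Z(s_0)=E_Z(s)$ which belongs, for all $\mathcal F$ and $\rho$, to the $\Vert\cdot\Vert_2$-closed convex hull $K(\mathcal F,\rho)$ of $\{u^*su:u\in\mathcal U(\mathcal F,\rho)\}$.
\end{lemma}
\begin{proof} The sets $K(\mathcal F,\rho)$ form a downward directed family of weakly compact convex subsets of $L^2(M,\tau)$, each containing $s$. Their elements are positive, belong to $M$, and have the same center-valued trace as $s$. Let $s_0$ be the element of least $2$-norm in their intersection.

Suppose that $s_0\notin N(A)$. By the parallelogram law there is $\beta>0$ such that every set $\mathcal U(\mathcal F',\rho')$ contains some $v$ with
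\[
\Vert(s_0+v^*s_0v)/2\Vert_2\le\Vert s_0\Vert_2-2\beta.
\]
Given $\mathcal F$ and $\rho$, choose a finite convex combination $s_1=\sum_jt_ju_j^*su_j$ with $u_j\in\mathcal U(\mathcal F,\rho/2)$ and $\Vert s_1-s_0\Vert_2\le\beta$. Then choose $v$ as above for $\rho':=\rho/2$ and the set $\mathcal F'$ of all $P(u_j^*x)$ with $x\in\mathcal F$. Each $u_jv$ belongs to $\mathcal U(\mathcal F,\rho)$. Hence $(s_1+v^*s_1v)/2$ lies in $K(\mathcal F,\rho)$, and its $2$-norm is at most $\Vert s_0\Vert_2-\beta$. By compactness the intersection also contains an element with this bound, contrary to the choice of $s_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3.1}] Fix $n$, $\xi$ and $\varepsilon$, and let $f$, $T$ and $C_0$ be as in \S2. By (2.1.2), Lemma \ref{L2.3} is now available for every $n$. Put
\[
\lambda:=\inf\{T(Py): m\ge1,\ y\in M_{m,n}(M),\ \Vert y\Vert\le1\}.
\]
For such $y$ we have $\Vert y\Vert_p^p\le n$. Hence $\lambda\ge-nC_0$, and by (F3)
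\begin{equation}\label{E3.1}
\Vert Py\Vert_4\le L_0:=c_4n^{1/4}.
\end{equation}
Here and below, (F3) and (F5) are applied to a rectangular matrix by regarding it as a corner of a square one. We suppose that $\lambda<0$ and derive a contradiction.

\medskip\noindent
{\it Step 1: Choice of constants.} Put $\sigma:=(|\lambda|/(8C_0))^{1/2}$. Choose a central projection $z$ and a constant $\kappa$ such that
\[
L_0^2\,(n\tau(1-z))^{1/2}\le2\sigma^2,\qquad zs\le\kappa E_Z(s)\quad\text{for all positive $s\in N(A)$}.
\]
If $R=Py$ with $y$ a contraction and $T(R)\le\lambda/2$, then $\Vert R\Vert_2^2\ge4\sigma^2$. The Cauchy--Schwarz inequality and \eqref{E3.1} give $\Vert(1-z)R\Vert_2^2\le2\sigma^2$. Thus
\begin{equation}\label{E3.2}
\Vert zR\Vert_2^2\ge2\sigma^2 .
\end{equation}
Set
\[
L_1:=\kappa\sqrt n\,L_0^2+1,\qquad L_2:=L_1^2+2L_0^4,\qquad q:=\frac{\sigma^4}{2L_2},\qquad L:=(L_2/q)^{1/4}.
\]
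Let $\gamma$ be given by Lemma \ref{L2.3} for $\sigma$ and $L$, and put $\eta:=\min\{q\gamma,|\lambda|/2\}$.

\medskip\noindent
{\it Step 2: A nearly minimizing matrix whose rows are spread out.} For a matrix $R$ with rows $R_l$ we write $S(R):=\sum_lR_lR_l^*$. We claim that there is a contraction $y$, with $n$ columns and entries in $A+A^*$, such that
\begin{equation}\label{E3.3}
T(Py)<\lambda+\eta,\qquad\Vert zS(Py)\Vert_2<L_1 .
\end{equation}
For matrices of a fixed size, both quantities are $\Vert\cdot\Vert_4$-continuous in $y$ by (F3). By (F5) it is therefore enough to find such a contraction with entries in $M$.

For the same reason we may start from a contraction $y^0$ over $A+A^*$ such that $R^0:=Py^0$ satisfies $T(R^0)<\lambda+\eta$. The entries of $R^0$ lie in $A_0$; let $\mathcal F$ be the set of these entries. Put $s:=S(R^0)\in M_+$. Since $E_Z$ is tracial, $E_Z(s)=\sum_iE_Z(((R^0)^*R^0)_{ii})$, and so $\Vert E_Z(s)\Vert_2\le\sqrt n\,L_0^2$. The element $s_0$ of Lemma \ref{L3.2} satisfies $0\le zs_0\le\kappa E_Z(s)$, whence $\Vert zs_0\Vert_2\le L_1-1$. For each $\rho>0$ we can thus find finitely many $u_j\in\mathcal U(\mathcal F,\rho)$ and $t_j\ge0$ with $\sum_jt_j=1$ and
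\[
\Big\Vert z\sum_jt_ju_j^*su_j\Big\Vert_2\le L_1-\frac12 .
\]
Let $y$ be the matrix obtained by stacking the blocks $t_j^{1/2}u_j^*y^0$ vertically. Then $y^*y=(y^0)^*y^0\le1$. Put $R^{(j)}:=P(u_j^*y^0)=P(u_j^*R^0)$, so that
\[
T(Py)=\sum_jt_jT(R^{(j)}),\qquad S(Py)=\sum_jt_jS(R^{(j)}).
\]
As $\rho\to0$ one has $\Vert R^{(j)}-u_j^*R^0\Vert_2\to0$ uniformly in $j$. The $6$-norms of these differences stay bounded by (F3), and hence their $4$-norms also tend to $0$ uniformly. Therefore $\Vert S(R^{(j)})-u_j^*su_j\Vert_2\to0$. Moreover \eqref{E2.2} gives $T(R^{(j)})\le T(u_jR^{(j)})$, and the right side tends to $T(R^0)$. Both limits are uniform in $j$, so that \eqref{E3.3} holds for small $\rho$. This proves the claim.

\medskip\noindent
{\it Step 3: Merging the rows.} Take $y$ as in the claim, with rows $y_1,\dots,y_m$, and let $R:=Py$. For $\omega$ uniformly distributed in $\{\pm1\}^m$ put
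\[
y_\omega:=\sum_l\omega_ly_l,\qquad r_\omega:=Py_\omega=\sum_l\omega_lR_l\in M_{1,n}(A_0).
\]
Denote the average over $\omega$ by $\mathbb E$. Since $T$ is a quadratic form that is additive over rows,
\begin{equation}\label{E3.4}
\mathbb E\,y_\omega^*y_\omega=y^*y,\qquad\mathbb E\,T(r_\omega)=T(R),\qquad\mathbb E\Vert zr_\omega\Vert_2^2=\Vert zR\Vert_2^2\ge2\sigma^2,
\end{equation}
where the last inequality is \eqref{E3.2}. The usual fourth moment computation behind the non-commutative Khintchine inequality gives
\begin{align*}
\mathbb E\Vert zr_\omega\Vert_4^4
&=\Vert zS(R)\Vert_2^2+\sum_{k\ne l}\tau\big(zR_kR_l^*R_lR_k^*+zR_kR_l^*R_kR_l^*\big)\\
&\le L_1^2+2\sum_{k,l}\Vert R_kR_l^*\Vert_2^2=L_1^2+2\Vert R\Vert_4^4\le L_2 .
\end{align*}
As $r_\omega$ is a single row, $\Vert zr_\omega\Vert_2\le\Vert zr_\omega\Vert_4$. Hence
\[
2\sigma^2\le\sigma^2+L_2^{1/2}\,\mathrm{Prob}\big(\Vert zr_\omega\Vert_2\ge\sigma\big)^{1/2},
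\]
so this probability is at least $2q$. By Markov's inequality, $\Vert zr_\omega\Vert_4>L$ has probability at most $q$. Thus Lemma \ref{L2.3} applies to $r_\omega$ with probability at least $q$.

For those $\omega$ let $a_\omega$ be the contraction provided by the lemma, and for the others let $a_\omega:=1$. Stack all the blocks $2^{-m/2}a_\omega^*y_\omega$ vertically to form a matrix $y'$ with $n$ columns. By \eqref{E3.4},
\[
(y')^*y'=\mathbb E\,y_\omega^*a_\omega a_\omega^*y_\omega\le y^*y\le1.
\]
The entries of $y_\omega-r_\omega$ lie in $A^*$, so that $P(a_\omega^*y_\omega)=P(a_\omega^*r_\omega)$. It follows that
\[
T(Py')=\mathbb E\,T(P(a_\omega^*r_\omega))\le T(R)-q\gamma<\lambda,
\]
which contradicts the definition of $\lambda$.

\medskip\noindent
{\it Step 4: Conclusion.} We have shown that $\lambda\ge0$. In particular $T\ge0$ on $M_n(A_0)$. Letting $\varepsilon\to0$ and using \eqref{E2.1} and Lemma \ref{L2.2} we obtain
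\[
\Phi(g^*g)\ge\pi(g)^*\pi(g)\ge0\qquad(g\in M_n(A)).
\]
By (F1) the elements $g^*g$ are norm dense in the positive cone of $M_n(M)$. Since $n$ is arbitrary, $\Phi$ is completely positive, which proves (3.1.1). The minimal Stinespring representation of the normal unital map $\Phi$ gives (3.1.2).
\end{proof}

\section{Applications and Examples}

We first record the cases in which almost irreducibility can be read off from the inclusion $D\subseteq M$.

\begin{corollary}\label{C4.1} Let $A=H^\infty(M,\tau)$ satisfy one of the following{\rm:}
\begin{itemize}
\item[(4.1.1)] $D'\cap M$ is the center of $M$;
\item[(4.1.2)] $M$ is a factor and $D'\cap M$ is finite dimensional;
\item[(4.1.3)] $M$ is of type {\rm I}.
\end{itemize}
Then every normal contractive representation of $A$ dilates to a normal $*$-representation of $M$.
\end{corollary}
\begin{proof} Recall that $N(A)\subseteq D'\cap M$. In the first case take $z_k=1$ and $\kappa_k=1$. In the second, the faithfulness of $\tau$ gives a constant $\kappa$ with $\Vert s\Vert\le\kappa\tau(s)$ for all positive $s\in D'\cap M$. In the third, let $z_k$ be the unit of the sum of the homogeneous summands of degree at most $k$. Then $z_ks\le kE_Z(s)$ for all $s\in M_+$.
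\end{proof}

The next example shows the advantage of $N(A)$ over $D'\cap M$. Its diagonal is trivial, and the flow defining it has no non-scalar eigenoperators that could serve as coordinates.

\begin{example} Let $M\cong L(\mathbb F_\infty)$ be generated by the free semicircular field $s(\phi)$, $\phi\in L^2(\mathbb R;\mathbb R)$, see \cite{VDN}. Let $\alpha$ be the flow induced by translations. The elements with Arveson spectrum in $[0,\infty)$ form a non-commutative $H^\infty$-algebra $A$ \cite{LM}. Here $D=\mathbb C1$, and $H_0^2$ is the spectral subspace of $\alpha$ for $(0,\infty)$. We check that $N(A)=\mathbb C1$.

Take a non-zero $\phi_1+\sqrt{-1}\phi_2$, with $\phi_1,\phi_2$ real, in the positive spectral subspace of the translation group. Then $c:=s(\phi_1)+\sqrt{-1}s(\phi_2)$ is a circular element in $A_0$. Its Fuglede--Kadison determinant is positive, so that $c=uh$ with a unitary $u\in A$ and an outer $h\in H^2$, by the inner--outer factorization \cite{BL}. Since $\tau(h)\ne0$ and $\tau(c)=0$, we have $\tau(u)=0$.

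The dilations of $\mathbb R$ induce automorphisms $\beta_k$ with $\alpha_t\beta_k=\beta_k\alpha_{t/k}$. The unitaries $u_k:=\beta_k(u)\in A$ satisfy $\Vert\alpha_t(u_k)-u_k\Vert_2\to0$ for every $t$. For $x\in H_0^2$ the spectral measure of $u_k^*x$ therefore converges weakly to that of $x$, which is carried by the open set $(0,\infty)$. Hence $u_k$ lies eventually in each $\mathcal U(\mathcal F,\rho)$.

On the other hand, the functions whose Fourier transforms have compact support in $\mathbb R\setminus\{0\}$ are dense, and a sufficiently large dilate of one such function is orthogonal to any given other one. Thus $u_k$ is asymptotically free from each $x\in M$, and $\Vert u_kx-xu_k\Vert_2^2\to2\Vert x-\tau(x)1\Vert_2^2$. So $N(A)=\mathbb C1$, and Theorem \ref{T3.1} applies.
\end{example}

Finally, we recover the matrix norms of $A$ from its Banach algebra structure.

\begin{corollary}\label{C4.3} Let $A=H^\infty(M,\tau)$ be almost irreducible. Every unital isometric homomorphism $\theta:A\to B(\mathcal H)$ with $\sigma$-weakly closed range is completely contractive. Consequently $\Vert x\Vert=\max_\theta\Vert\theta(x)\Vert$ for all $x\in M_n(A)$, where $\theta$ runs over these homomorphisms.
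\end{corollary}
\begin{proof} The algebra $\theta(A)$ is a dual space whose $w^*$-topology is the relative $\sigma$-weak topology. By Ueda's theorem \cite[\S3]{Ueda}, all isometric preduals of $A$ coincide as subspaces of its dual. Hence $\theta$ is normal, and Theorem \ref{T3.1} applies. The maximum is attained by the standard representation.
\end{proof}

\begin{remarks} Almost irreducibility is not necessary for the conclusion of Theorem \ref{T3.1}, as the analytic crossed products of diffuse abelian algebras by free ergodic actions show \cite{MM}. We used it only to obtain the second inequality in \eqref{E3.3}. Without it, the rows of a nearly minimizing matrix might all have their left supports close to one projection of small trace, and then the determinant estimate of Lemma \ref{L2.3} gives no uniform gain. We know of no $H^\infty(M,\tau)$ with a normal contractive representation that fails to be completely contractive.
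\end{remarks}

\end{document}
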